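\documentclass[twoside,12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cyl}{\mathcal{C}}
\newcommand{\QC}{\mathrm{QC}_0}
\renewcommand{\Im}{\operatorname{Im}}

\title{Automorphisms of asymptotic Teichm\"uller spaces\\ need not be geometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a hyperbolic Riemann surface. We prove that its asymptotic Teichm\"uller space has the unit ball of $\ell^\infty/c_0$ as a biholomorphic and isometric factor exactly when $X$ has arbitrarily short closed geodesics. In this case it has automorphisms that no quasiconformal map induces, so the analogue of Royden's theorem is false.
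\end{abstract}

\section{Introduction}

Royden's theorem \cite{Roy}, in the general form due to Markovic \cite{Mar}, says that apart from a few low-dimensional exceptions every biholomorphic map between Teichm\"uller spaces comes from a quasiconformal homeomorphism. This paper concerns the same question for the \emph{asymptotic Teichm\"uller space} $AT(X)$, which records deformations of $X$ only near infinity. It was introduced by Gardiner and Sullivan \cite{GS} for the disc and by Earle, Gardiner and Lakic \cite{EGL1,EGL2} in general. Quasiconformal homeomorphisms induce biholomorphic isometries of these spaces, which are called \emph{geometric}; see \cite{Fuj} and the survey \cite{FM}. The problem is whether there are any others.

Let $\rho$ be the Poincar\'e distance on the unit disc $\Delta$, with $\rho(0,t)=\operatorname{artanh}|t|$. Let $\B$ be the open unit ball of the complex Banach space $\ell^\infty/c_0$, with the distance
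$$\rho_\infty(s,t)=\limsup_n\rho(s_n,t_n).$$
We say that $AT(X)$ \emph{splits off} $\B$ if it is biholomorphic to a product $Z\times\B$, where $Z$ is a complex manifold with a metric, by a map that is an isometry for the maximum of the two distances. We prove:

\begin{theorem}\label{THM:Main}
Let $X$ be a hyperbolic Riemann surface. Then $AT(X)$ splits off $\B$ if and only if $X$ has arbitrarily short closed geodesics.
\end{theorem}

Changing the sign of the second coordinate then solves the problem:

\begin{theorem}\label{THM:NonGeometric}
If $X$ has arbitrarily short closed geodesics, then $AT(X)$ has a biholomorphic isometric involution that is not geometric. It is not even induced by a quasiconformal map defined only near infinity.
\end{theorem}

When the short geodesics cut $X$ into pieces of finite type, we also identify $Z$. The \emph{reduced product} of pointed metric spaces $T_1,T_2,\dots$ is the set of sequences $(x_j)$ at bounded distance from the base points, with the pseudometric $\limsup_j d(x_j,y_j)$, modulo distance zero.

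\begin{theorem}\label{THM:Pieces}
Suppose that infinitely many disjoint simple closed geodesics, with lengths tending to $0$, cut $X$ into pieces $X_1,X_2,\dots$ of finite area. Let $P_j$ be the punctured surface obtained by attaching a half-infinite cylinder to each boundary geodesic of $X_j$. Then $AT(X)\cong Z\times\B$, with $Z$ isometric to the reduced product of the Teichm\"uller spaces $T(P_j)$. In particular, if the pieces are pairs of pants, then $AT(X)$ is biholomorphic and isometric to $\B$.
\end{theorem}

The closest earlier results hold up to bounded distortion. Minsky \cite{Min} showed that the thin part of a finite-dimensional Teichm\"uller space is a product with the maximum metric, up to an additive error. Fletcher \cite{Fle} showed that $AT(X)$ is locally bi-Lipschitz to $\ell^\infty/c_0$ for every $X$ of infinite analytic type. \v Sari\'c \cite{Sar} obtained a global, locally bi-Lipschitz parametrization by $\ell^\infty/c_0$ when $X$ has a pants decomposition with bounded lengths. Our \textbf{main contribution} is a version of Minsky's product that is \emph{exact} and \emph{holomorphic}, which is what it takes to produce automorphisms. We have not found a non-geometric automorphism of any $AT(X)$ in the literature. Our main tool is a surgery of quasiconformal maps in long annuli, of a kind familiar from the study of Teichm\"uller rays (see \cite{FaM}); we prove the version that we need.

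\emph{Applications}.
\begin{enumerate}
\item Every orientable surface of infinite topological type, without boundary, has a complex structure $X$ with $AT(X)\cong\B$. Take a locally finite pants decomposition, for instance by subdividing the pieces of a principal exhaustion as in \cite[\S4]{HMV}, and give its curves lengths tending to $0$. The resulting metric is complete by the collar lemma, and Theorem \ref{THM:Pieces} applies. Hence $AT(X)$ determines neither the genus nor the space of ends of $X$.

\item For these surfaces $AT(X)$ is a homogeneous convex domain, and its Teichm\"uller, Kobayashi and Carath\'eodory distances agree, because this is true of $\B$.

\item By Theorem \ref{THM:Main}, the complex structure and metric of $AT(X)$ do determine whether $X$ has arbitrarily short closed geodesics. For example, there is no biholomorphic isometry between $AT(\Delta)$ and $\B$, although they are locally bi-Lipschitz.
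\end{enumerate}

We do not decide whether non-geometric automorphisms can also occur when the lengths of closed geodesics are bounded below.

\textbf{Reader's guide.} Section \ref{SEC:Prelim} fixes notation and states the known facts that we use. Section \ref{SEC:Collars} contains the estimates and the surgery. The three theorems are proved in Sections \ref{SEC:Main}, \ref{SEC:NonGeometric} and \ref{SEC:Pieces}.

\section{Preliminaries}\label{SEC:Prelim}

Let $L^\infty(X)$ be the space of bounded measurable Beltrami differentials on $X$, and $M(X)$ its open unit ball. We regard $\mu\in M(X)$ as a conformal structure, with dilatation $(1+\|\mu\|)/(1-\|\mu\|)$. For a quasiconformal map $u$, we write $K_{\mu,\nu}(u)$ for its pointwise dilatation, measured from the structure $\mu$ to the structure $\nu$. Bounds on it are meant almost everywhere.

Let $\QC(X)$ be the group of quasiconformal homeomorphisms of $X$ homotopic to the identity relative to the ideal boundary. A $K$-quasiconformal element of $\QC(X)$ is joined to the identity by a geodesic homotopy whose tracks have hyperbolic length at most a constant $\Lambda=\Lambda(K)$, see \cite{EM}.

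\begin{definition}[\sc Asymptotic Teichm\"uller space]
For $\mu,\nu\in M(X)$ let $d(\mu,\nu)$ be the infimum of $\frac12\log K$ over those $K$ for which some $u\in\QC(X)$ satisfies $K_{\mu,\nu}(u)\le K$ outside a compact set. Then $AT(X)$ is the metric space obtained from $M(X)$ by identifying points at distance zero.
\end{definition}

Let $Q(X)$ be the space of integrable holomorphic quadratic differentials and $Q(X)^\perp\subset L^\infty(X)$ its annihilator. Let $L_0(X)$ be the closure in $L^\infty(X)$ of the compactly supported differentials. We use two facts from \cite{EGL1,EGL2}; see also \cite[Chapter 14]{GL}.
\begin{enumerate}
\item[(A)] $AT(X)$ is a complex Banach manifold. In Bers coordinates, the projection $T(X)\to AT(X)$ is locally the restriction of a linear quotient map.
\item[(B)] The tangent space at $[0]$ is $V=L^\infty(X)/(Q(X)^\perp+L_0(X))$, and its quotient norm is the infinitesimal form of $d$. That is, $d([0],c(s))=|s|\,\|c'(0)\|+o(s)$ for holomorphic curves $c$ with $c(0)=[0]$.
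\end{enumerate}
A linear quotient map is open and lifts affine lines, and $M(X)\to T(X)$ has local holomorphic sections. So by (A), a map on $AT(X)$ is holomorphic if its pullback to $M(X)$ is. The same holds for $AT(X)\times\B$, with $\B$ replaced by the unit ball of $\ell^\infty$ in the pullback.

Call a subset of $X$ \emph{negligible} if it is the union of a compact set and finitely many closed cusp neighbourhoods. The next definition is deliberately broad. The usual one is the case $F=F'=\emptyset$.

\begin{definition}[\sc Geometric map]\label{DEF:Geometric}
Let $F,F'\subset X$ be negligible. Let $g:X\setminus F\to X\setminus F'$ be a quasiconformal homeomorphism such that $g$ and $g^{-1}$ both preserve the property that a sequence leaves every compact subset of $X$. Write $g_*\mu$ for the push-forward of the structure $\mu$, extended by $0$ on $F'$. A self-map of $AT(X)$ is \emph{geometric} if it has the form $[\mu]\mapsto[g_*\mu]$ for some such $g$.
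\end{definition}

We next fix coordinates near short geodesics. Let $\cyl=\mathbb C/\mathbb Z$ and $\cyl(a,b)=\{a<\Im z<b\}\subset\cyl$. We call these sets \emph{bands}.

Suppose that $\gamma_1,\gamma_2,\dots$ are distinct primitive closed geodesics of lengths $\ell_n\to0$. Discarding finitely many, we take all $\ell_n$ as small as we like, so that the $\gamma_n$ are simple and disjoint. Put $H_n=\pi/(2\ell_n)$. The annular cover of $X$ associated with $\gamma_n$ is $\cyl(0,2H_n)$, with metric $\ell_n|dz|/\sin(\ell_n\Im z)$. Define the \emph{depth}
$$\delta(z)=\min(\Im z,\,2H_n-\Im z).$$
The hyperbolic density lies between $1/\delta$ and $\pi/(2\delta)$. By the collar lemma \cite{Bus}, the bands $N_n=\{\delta>1\}$ embed disjointly in $X$. We use two intermediate scales:
$$r_n=H_n^{1/4},\qquad D_n=H_n^{1/2},\qquad B_n=\{\delta>D_n\}\subset N_n,\qquad B=\bigcup_nB_n.$$
The injectivity radius on $\{\delta\ge r_n\}\subset N_n$ tends to $0$, so these sets leave every compact subset of $X$.

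\begin{remark}\label{RMK:Tracks}
For a metric of density at least $1/(2\delta)$ on $\{\delta>1\}$ we have $|d\log\delta|\le2\,ds$. Hence a path of length at most $\Lambda$ starting at depth $\delta_0>e^{2\Lambda}$ keeps its depth between $e^{-2\Lambda}\delta_0$ and $e^{2\Lambda}\delta_0$, and has Euclidean length $O(\delta_0)$. In particular, for large $n$, such a path cannot meet $B_n$ unless it stays in $\{\delta>2r_n\}\subset N_n$.
\end{remark}

\section{Quasiconformal maps of long collars}\label{SEC:Collars}

In this section, $O$- and $o$-terms are uniform in the maps and structures involved, given bounds on dilatations and on the stated constants.

A \emph{band map} is a quasiconformal embedding $f:\cyl(a,b)\to\cyl$ homotopic to the inclusion, together with a lift to the strip. We denote the lift by $f$ too; it commutes with $z\mapsto z+1$. Differences of points are computed in the lift, so they record twisting.

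The real-linear orientation-preserving automorphisms of $\mathbb C$ that fix $1$ are
$$A_t(z)=\frac{z+t\bar z}{1+t},\qquad t\in\Delta.$$
The Beltrami coefficient of $A_t$ is $t$, and the dilatation of $A_{t'}A_t^{-1}$ is $e^{2\rho(t,t')}$.

\begin{definition}[\sc Torus parameter]
Let $\nu$ be a Beltrami coefficient on $\cyl(a,a+L)$. Extend it to $\mathbb C$ with periods $1$ and $iL$, and let $w$ be the solution of the Beltrami equation that fixes $0$ and $1$. Then $w(z+1)=w(z)+1$, and $w(z+iL)=w(z)+A_t(iL)$ for a unique $t=t(\nu)\in\Delta$.
\end{definition}

By the Ahlfors--Bers theorem $t(\nu)$ is holomorphic in $\nu$. If $\nu$ is constant then $t(\nu)=\nu$. The Schwarz lemma gives $|t(\nu)|\le\|\nu\|$.

\begin{lemma}\label{LEM:Distortion}
\begin{enumerate}
\item If $f$ is a conformal band map, there is a constant $c$ such that $f(z)-z-c$ and $f'(z)-1$ are $O(e^{-2\pi r})$ at distance at least $r\ge1$ from the boundary.
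\item If $w$ is a $K$-quasiconformal homeomorphism of $\cyl$ homotopic to the identity, then $w(z')-w(z)=O(1+|z'-z|)$. If moreover $\Im z'\ge\Im z$, then
$$\Im w(z')-\Im w(z)\ge(\Im z'-\Im z)/K-O(1).$$
\item There is $c=c(K)$ with the following property. If $f$ is a $K$-quasiconformal band map on $\cyl(a,b)$ with coefficient $\nu$, and $\Im z=a+c\le b-c=\Im z'$, then
$$f(z')-f(z)=A_{t(\nu)}(z'-z)+O(1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A disc of radius $1/2$ in the strip is mapped injectively into $\cyl$. Koebe's one-quarter theorem therefore gives $|f'|\le4$ at distance at least $1/2$ from the boundary. Now expand the periodic function $f(z)-z$ in a Fourier series.

(2) The lift of $w$ is quasisymmetric and satisfies $w(z+1)-w(z)=1$. So $w(z')-w(z)=O(1)$ when $|z'-z|\le1$, which gives the first claim. The image of $\cyl(\Im z,\Im z')$ has modulus at least $(\Im z'-\Im z)/K$, and lies in a band of height $\Im w(z')-\Im w(z)+O(1)$. This gives the second.

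(3) Let $w$ be the solution that defines $t(\nu)$, so that $f=\phi\circ w$ with $\phi$ conformal. If $c$ is large, then by (2) the set $w(\cyl(a,b))$ contains a band in which $w(z)$ and $w(z')$ are at distance at least $1$ from the boundary. By (1), $f(z')-f(z)=w(z')-w(z)+O(1)$. Finally, $z'$ is within $2c+1$ of a point $z+m+i(b-a)$ with $m\in\mathbb Z$. So (2) gives $w(z')-w(z)=A_{t(\nu)}(z'-z)+O(1)$.
\end{proof}

Restricting to a smaller band, we may apply (3) to any two points at distance at least $c$ from the boundary. The linear map that appears has dilatation at most $K$.

\begin{lemma}\label{LEM:Interpolation}
Given $K$ and $\varepsilon>0$, the following holds for all large $R$. For every $K$-quasiconformal band map $f$ on $\cyl(0,R)$ there is a $(1+\varepsilon)K$-quasiconformal band map on $\cyl(0,R)$ that equals $f$ on $\cyl(0,1)$ and is a translation on $\cyl(R-1,R)$.
\end{lemma}

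\begin{proof}
First let $\phi$ be a conformal band map on a long band. With $c$ as in Lemma \ref{LEM:Distortion}(1), replace $\phi$ by
$$z+c+\chi(\Im z)\,(\phi(z)-z-c),$$
where $\chi$ decreases from $1$ to $0$ over a unit interval in the middle of the band. There the new map is $C^1$-close to a translation. So it is an embedding with dilatation close to $1$, equal to $\phi$ below the middle and to a translation above it. Call this \emph{flattening} $\phi$.

Let $w$ be a homeomorphism of $\cyl$, homotopic to the identity, with the coefficient of $f$ on $\cyl(0,R/2)$ and coefficient $0$ elsewhere. The map $\phi=f\circ w^{-1}$ is conformal on $w(\cyl(1,R/2))$, which contains a band of height at least $R/(2K)-O(1)$. Flatten $\phi$ in this band and continue it upwards by the translation, obtaining $\phi_1$. Flatten $w$ in $\cyl(R/2,R)$, where it is conformal, obtaining $w_1$. Then $\phi_1\circ w_1$ is the required map.
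\end{proof}

We return to $X$. For $\mu\in M(X)$ put $t_n(\mu)=t(\mu|_{B_n})$. With $n$ understood, lift $\mu$ to $\cyl(0,2H_n)$, extend it by $0$, and let $w_\mu$ be the homeomorphism of $\cyl$ with this coefficient that is homotopic to the identity and fixes $0$. Parts (2) and (3) of Lemma \ref{LEM:Distortion} give
\begin{equation}\label{EQ:Length}
w_\mu(z')-w_\mu(z)=2H_n\big(A_{t_n(\mu)}(i)+o(1)\big)
\quad\text{if } z=O(D_n),\ z'=2iH_n+O(D_n).
\end{equation}

\begin{lemma}\label{LEM:Lower}
For all $\mu,\nu\in M(X)$ we have $\limsup_n\rho(t_n(\mu),t_n(\nu))\le d(\mu,\nu)$.
\end{lemma}

\begin{proof}
Let $u\in\QC(X)$ satisfy $K_{\mu,\nu}(u)\le K$ outside a compact set, and let $n$ be large. By Remark \ref{RMK:Tracks}, the restriction of $u$ to $\{\delta>r_n\}$, lifted along the geodesic homotopy, is a band map into $N_n$ with $u(z)-z=O(\delta(z))$.

The map $h=w_\nu uw_\mu^{-1}$ is $K$-quasiconformal on $w_\mu(\{\delta>r_n\})$. This set contains a band in which $p_-=w_\mu(iD_n)$ and $p_+=w_\mu(2iH_n-iD_n)$ are far from the boundary. Hence $h(p_+)-h(p_-)=A(p_+-p_-)+O(1)$ for a linear map $A$ that fixes $1$ and has dilatation at most $K$. Dividing by $2H_n$ and using \eqref{EQ:Length} on both sides,
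$$A_{t_n(\nu)}(i)=A\big(A_{t_n(\mu)}(i)\big)+o(1).$$
All three maps fix $1$, so $A_{t_n(\nu)}A_{t_n(\mu)}^{-1}=A+o(1)$. Its dilatation is at most $K+o(1)$.
\end{proof}

The next lemma is the surgery. It extends a map, given at depth about $r_n$, across a cusp or a collar.

\begin{lemma}\label{LEM:Filling}
Given $K_0$ and $C$, there are $n_0$ and $\varepsilon_n\to0$ such that the following hold for $n\ge n_0$, $K\le K_0$, and structures $\mu,\nu$ of dilatation at most $K_0$.
\begin{enumerate}
\item[(a)] Let $\mu,\nu$ be structures on $\cyl(1,\infty)$, and let $u:\cyl(r_n,2r_n)\to\cyl(1,\infty)$ be a band map with $K_{\mu,\nu}(u)\le K$. Then there is a band map $v$ on $\cyl(r_n,\infty)$, equal to $u$ near the lower boundary, with $K_{\mu,\nu}(v)\le(1+\varepsilon_n)K$. Near $+i\infty$ it is conformal from $\mu$ to $\nu$.
\item[(b)] Let $\mu,\nu\in M(X)$. Let $u$ consist of band maps into $N_n$ on the two components of $\{r_n<\delta<2r_n\}$, with $|u(z)-z|\le Cr_n$ and $K_{\mu,\nu}(u)\le K$. Then there is a band map $v:\{\delta>r_n\}\to N_n$, whose lift equals that of $u$ near both boundary circles, with
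$$K_{\mu,\nu}(v)\le(1+\varepsilon_n)\max\big(K,\,e^{2\rho(t_n(\mu),t_n(\nu))}\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), define $w_\mu$ and $w_\nu$ by extending the coefficients by $0$. In both cases $h=w_\nu uw_\mu^{-1}$ is $K$-quasiconformal. The set $w_\mu(\cyl(r_n,2r_n))$ contains a band of height at least $r_n/K_0-O(1)$; let $J$ be its middle third. Keep $h$ below $J$, modify it on $J$ by Lemma \ref{LEM:Interpolation}, and continue it upwards by the translation. Conjugating back proves (a).

For (b), do the same at the other end of the collar, upside down. The modified map is now a translation along two horizontal circles. Choose points $p_-=O(r_n)$ and $p_+=w_\mu(2iH_n)+O(r_n)$ on their lifts, and let $q_\pm$ be the images. By Lemma \ref{LEM:Distortion}(3) and the bound on $u(z)-z$, we have $q_-=O(r_n)$ and $q_+=w_\nu(2iH_n)+O(r_n)$. By \eqref{EQ:Length},
$$p_+-p_-=2H_n\big(A_{t_n(\mu)}(i)+o(1)\big),\qquad q_+-q_-=2H_n\big(A_{t_n(\nu)}(i)+o(1)\big).$$
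So the real-linear map $A$ with $A(1)=1$ and $A(p_+-p_-)=q_+-q_-$ equals $A_{t_n(\nu)}A_{t_n(\mu)}^{-1}+o(1)$. Between the two circles use the map $z\mapsto q_-+A(z-p_-)$, which agrees with the translations along them. The three parts have images stacked in order, so together they form an embedding. Conjugating back gives $v$. Its image is the annulus between two essential circles of $N_n$, so it lies in $N_n$.
\end{proof}

\begin{remark}\label{RMK:Negligible}
Changing $\mu$ on a negligible set does not change its class in $AT(X)$; compare \cite{Fuj2}. To see this, apply (a) with $u=\mathrm{id}$ in each of the finitely many cusps.
\end{remark}

\section{Proof of Theorem \ref{THM:Main}}\label{SEC:Main}

We first assume that $X$ has arbitrarily short closed geodesics, and keep the notation above.

\begin{proposition}\label{PROP:Upper}
If $\mu_1=\mu$ and $\nu_1=\nu$ outside $B$, then
$$d(\mu_1,\nu_1)\le\max\Big(d(\mu,\nu),\ \limsup_n\rho(t_n(\mu_1),t_n(\nu_1))\Big).$$
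\end{proposition}

\begin{proof}
Let $u\in\QC(X)$ satisfy $K_{\mu,\nu}(u)\le K$ outside a compact set. Suppose that $x$ lies in none of the sets $\{\delta>2r_n\}\subset N_n$. Then $x\notin B$, and by Remark \ref{RMK:Tracks} also $u(x)\notin B$, unless $x$ belongs to a certain compact set. So $K_{\mu_1,\nu_1}(u)\le K$ at such points outside a compact set.

For large $n$, the restriction of $u$ to $\{r_n<\delta<2r_n\}$, lifted along the geodesic homotopy, therefore satisfies the hypotheses of Lemma \ref{LEM:Filling}(b) for $\mu_1,\nu_1$. Replace $u$ on $\{\delta>r_n\}$ by the map given there. The old and new maps have the same image on this annulus, so the result is a quasiconformal homeomorphism $v$ of $X$.

Their lifts agree near both boundary circles, so the straight-line homotopy in each collar joins $v$ to $u$. This homotopy is stationary near the ideal boundary, since the injectivity radius is bounded on the collars. Hence $v\in\QC(X)$, and the bound in Lemma \ref{LEM:Filling}(b) gives the claim.
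\end{proof}

For $\mu\in M(X)$ and $s$ in the open unit ball of $\ell^\infty$, let $\mu^s$ be equal to $\mu$ outside $B$ and to $s_n\,d\bar z/dz$ on $B_n$. Then $t_n(\mu^s)=s_n$. Define
$$\mathbf t:AT(X)\to\B,\quad[\mu]\mapsto[(t_n(\mu))_n],\qquad\quad
\Theta:AT(X)\times\B\to AT(X),\quad([\mu],[s])\mapsto[\mu^s].$$
These maps are well defined by Lemma \ref{LEM:Lower} and Proposition \ref{PROP:Upper}. The map $(\mu,s)\mapsto\mu^s$ is linear, and $\mu\mapsto(t_n(\mu))_n$ is bounded with holomorphic coordinates. So $\mathbf t$ and $\Theta$ are holomorphic by (A).

\begin{proposition}\label{PROP:Splitting}
The set $Z=\mathbf t^{-1}(0)$ is a closed complex submanifold of $AT(X)$, and $\Theta:Z\times\B\to AT(X)$ is a biholomorphic isometry.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{EQ:Max}
d(\mu,\nu)=\max\big(d(\mu^0,\nu^0),\ \rho_\infty(\mathbf t[\mu],\mathbf t[\nu])\big).
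\end{equation}
Proposition \ref{PROP:Upper}, applied to pass from $(\mu^0,\nu^0)$ to $(\mu,\nu)$, gives ``$\le$''. Applied in the other direction it gives $d(\mu^0,\nu^0)\le d(\mu,\nu)$. Together with Lemma \ref{LEM:Lower}, this gives ``$\ge$''.

Since $(\mu^s)^0=\mu^0$ and $\mathbf t(\Theta(x,s))=s$, formula \eqref{EQ:Max} shows that $\Theta(x,\mathbf t(x))=x$. Thus $\mathbf t$ has a holomorphic section through every point. It is therefore a split submersion, and $Z=\{[\mu^0]:\mu\in M(X)\}$ is a closed submanifold. The holomorphic map $x\mapsto(\Theta(x,0),\mathbf t(x))$ is inverse to $\Theta|_{Z\times\B}$, and it is an isometry by \eqref{EQ:Max}.
\end{proof}

It remains to prove the converse. As in the usual proof of the Banach--Stone theorem, we look at extreme points of a dual unit ball.

We need the following standard facts \cite{GL}. A Beltrami differential is \emph{harmonic} if its lift to $\Delta$ is $(1-|z|^2)^2\,\overline{q(z)}$ with $q$ holomorphic. In terms of lifts, the formula
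$$\Pi\xi(z)=\frac3\pi(1-|z|^2)^2\iint_\Delta\frac{\xi(\zeta)}{(1-\bar z\zeta)^4}\,dA(\zeta)$$
defines a projection of norm at most $3$ from $L^\infty(X)$ onto the space $\mathcal H(X)$ of bounded harmonic differentials. Its kernel is $Q(X)^\perp$. Integration identifies $\mathcal H(X)$ with $Q(X)^*$, and on bounded sets weak$^*$ convergence is locally uniform convergence.

\begin{proposition}\label{PROP:Converse}
If the lengths of the closed geodesics of $X$ are bounded below, then $AT(X)$ does not split off $\B$.
\end{proposition}

\begin{proof}
Suppose that it does. Coordinatewise M\"obius maps act transitively on $\B$, so we may assume that $[0]$ has second coordinate $0$. Differentiating the formula for the distance to $[0]$ and using (B), we get $V=V_1\oplus V_2$ with the maximum norm, where $V_2$ is isometric to $\ell^\infty/c_0=C(\beta\mathbb N\setminus\mathbb N)$.

Hence $V^*=V_1^*\oplus V_2^*$ with the sum norm, and each extreme point of its unit ball lies in one summand. Those in $V_2^*$ are the unimodular multiples of point evaluations. They form circles, each at distance $2$ from all other extreme points. We will contradict this. We regard $V^*$ as the subspace of $L^\infty(X)^*$ that annihilates $Q(X)^\perp+L_0(X)$.

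\emph{Step 1: a limit surface.} Choose a harmonic $\nu$ that represents a nonzero vector of $V_2$. Since $\nu\notin L_0(X)$, there are points $x_n$ leaving every compact set with $\inf_n|\nu(x_n)|>0$. In a standard cusp coordinate, Fourier expansion gives $|\nu|=O(y^2e^{-2\pi y})$ at height $y$, uniformly over all cusps. For small $\varepsilon$ the $\varepsilon$-thin part of $X$ consists only of cusps. So for small $\varepsilon$ the $\varepsilon$-thick part is connected and contains all the $x_n$, and in particular it is unbounded.

Choose universal coverings $\kappa_n:(\Delta,0)\to(X,x_n)$. Along a subsequence their deck groups converge geometrically to a Fuchsian group $\Gamma$, possibly trivial. Put $Y=\Delta/\Gamma$, with base point $y_0$ the image of $0$. There are embeddings into $X$ of larger and larger balls about $y_0$, whose lifts by $\kappa_n$ converge to the identity in $C^1$ on compact sets. Passing to a further subsequence, we make their images disjoint. The surface $Y$ has $\varepsilon$-thick points at every distance from $y_0$. So it has infinite area, and $\dim Q(Y)=\infty$.

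\emph{Step 2: an isometric embedding $Q(Y)\to V^*$.} Fix a free ultrafilter $\omega$ on the subsequence. For $\xi\in L^\infty(X)$, let $\xi_\omega$ be the weak$^*$ limit of $\kappa_n^*\xi$ along $\omega$. It is $\Gamma$-invariant, so $\xi_\omega\in L^\infty(Y)$. The map $\xi\mapsto\xi_\omega$ has norm at most $1$, vanishes on $L_0(X)$ and commutes with $\Pi$. For harmonic $\xi$ the convergence is locally uniform, so $\nu_\omega\ne0$.

Transplanting by the embeddings of Step 1, we see that every $\eta\in L^\infty(Y)$ equals $\xi_\omega$ for some $\xi$ with $\|\xi\|\le\|\eta\|$. If $\eta$ is harmonic, we may instead take $\xi$ harmonic with $\|\xi\|\le3\|\eta\|$. It follows that
$$\lambda_\varphi(\xi)=\int_Y\xi_\omega\,\varphi$$
defines a linear isometric embedding $\varphi\mapsto\lambda_\varphi$ of $Q(Y)$ in $V^*$.

\emph{Step 3: if $\|\varphi\|=1$ then $\lambda_\varphi$ is extreme.} Suppose that $\lambda_\varphi=\lambda'+\lambda''$ in $V^*$, with $\|\lambda'\|+\|\lambda''\|=1$. Let $Y_R$ be the ball of radius $R$ about $y_0$, and put $\tau(R)=\int_{Y\setminus Y_R}|\varphi|$. For $I\in\omega$, let $W$ be the union of the balls of radius $R$ about the points $x_n$ with $n\in I$.

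If $\xi$ vanishes on $W$, then $\xi_\omega$ vanishes on $Y_R$. So the restriction of $\lambda_\varphi$ to $L^\infty(X\setminus W)$ has norm at most $\tau(R)$. The norm of any functional on $L^\infty(X)$ is the sum of the norms of its restrictions to $W$ and to $X\setminus W$. Hence the equality $\|\lambda_\varphi\|=\|\lambda'\|+\|\lambda''\|$ persists on $X\setminus W$, and the restriction of $\lambda'$ there also has norm at most $\tau(R)$. Taking the infimum over $I\in\omega$, we get, for harmonic $\xi$,
$$|\lambda'(\xi)|\le\sup_{Y_R}|\xi_\omega|+\tau(R)\,\|\xi\|.$$

Since $\tau(R)\to0$, the value $\lambda'(\xi)$ depends only on $\xi_\omega$. By Step 2 this defines a functional on $\mathcal H(Y)=Q(Y)^*$, and the same inequality shows that it is weak$^*$ continuous on bounded sets. By the Krein--\v Smulian theorem it is given by some $\varphi'\in Q(Y)$. Thus $\lambda'=\lambda_{\varphi'}$, and likewise $\lambda''=\lambda_{\varphi''}$.

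Now $\varphi=\varphi'+\varphi''$ and $\|\varphi\|=\|\varphi'\|+\|\varphi''\|$. So the meromorphic function $\varphi'/\varphi$ is nonnegative, hence constant. Therefore $\lambda'$ and $\lambda''$ are nonnegative multiples of $\lambda_\varphi$, which proves the claim.

\emph{Step 4.} The unit sphere of $Q(Y)$ is connected and embeds isometrically in the set of extreme points. Since $\nu_\omega\neq0$, some $\lambda_\varphi$ is nonzero on $V_2$, and so lies in $V_2^*$. The whole sphere must then lie in a single circle. This contradicts $\dim Q(Y)=\infty$.
\end{proof}

Propositions \ref{PROP:Splitting} and \ref{PROP:Converse} prove Theorem \ref{THM:Main}. \qed

\section{Proof of Theorem \ref{THM:NonGeometric}}\label{SEC:NonGeometric}

By Proposition \ref{PROP:Splitting}, the map
$$\sigma(x)=\Theta(x,-\mathbf t(x))$$
is a biholomorphic isometric involution of $AT(X)$. Suppose that it is induced by a $K$-quasiconformal map $g:X\setminus F\to X\setminus F'$ as in Definition \ref{DEF:Geometric}.

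Choose $s\in(0,1)$ with $k=(1+s)/(1-s)>K$. Let $\mu_{\pm s}$ be equal to $\pm s\,d\bar z/dz$ on every $B_n$ and to $0$ elsewhere. Since $A_{-s}(i)=ik$ and $A_s(i)=i/k$, the structure $\mu_{-s}$ stretches each $B_n$ vertically by the factor $k$, and $\mu_s$ compresses it by the same factor.

Put $\nu=g_*\mu_{-s}$. Then $[\nu]=\sigma[\mu_{-s}]=[\mu_s]$, so $t_n(\nu)\to s$ by Lemma \ref{LEM:Lower}. An annulus in $X$ with core homotopic to $\gamma_n$ lifts to $\cyl(0,2H_n)$. By \eqref{EQ:Length}, its modulus in the structure $\nu$ is therefore at most
\begin{equation}\label{EQ:Modulus}
2H_n\,(1/k+o(1)).
\end{equation}
We construct an annulus that violates this bound.

For large $n$ the annulus $g^{-1}(B_n)$ is defined and has modulus at least $(2H_n-2D_n)/K$. By the Schwarz lemma, its core curve $\alpha_n$ has length at most $(K+o(1))\ell_n$ in $X$. The curves $\alpha_n$ leave every compact set. If $\alpha_n$ were null-homotopic, it would bound a disc of small diameter, which misses $F$ for large $n$. Then $g(\alpha_n)$ would be null-homotopic, whereas it is homotopic to $\gamma_n$. So $\alpha_n$ is essential.

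Fix $\varepsilon$ so small that each component of the $\varepsilon$-thin part of $X$ is either contained in $F$ or disjoint from it. For large $n$, the simple curve $\alpha_n$ is a core of such a component $U_n$, which is disjoint from $F$. So $g(U_n)$ is an annulus with core homotopic to $\gamma_n$. Its modulus is finite, so $U_n$ is not a cusp. Hence $U_n$ is a tube about a simple closed geodesic $\beta_n$ of length $\ell(\beta_n)\le(K+o(1))\ell_n$, and its modulus is
$$\pi/\ell(\beta_n)-O(1)\ \ge\ 2H_n\,(1/K-o(1)).$$

Passing to the structure $\mu_{-s}$ does not decrease this modulus. If $\beta_n$ is one of the $\gamma_m$, then $U_n$ is a band in $N_m$, part or all of which is stretched vertically. Otherwise $U_n$ misses $B$, by the collar lemma.

Finally, $g$ is conformal from $\mu_{-s}$ to $\nu$. So $g(U_n)$ has modulus at least $2H_n(1/K-o(1))$ in the structure $\nu$. As $k>K$, this contradicts \eqref{EQ:Modulus}. \qed

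\section{Proof of Theorem \ref{THM:Pieces}}\label{SEC:Pieces}

We take the given geodesics as the $\gamma_n$. Discarding finitely many of them affects only finitely many pieces, and so does not change the reduced product.

Each piece has finitely many boundary curves, and each $\gamma_n$ borders at most two pieces. Hence the smallest index $n$ occurring on $\partial X_j$ tends to infinity with $j$. Also, $X$ has no ideal boundary: otherwise some piece would contain a half-plane and have infinite area.

Each half of $N_n$ is the band $\cyl(1,H_n)$ in the coordinate $z$ or $2iH_n-z$. In $P_j$ it is prolonged to a cusp $\cyl(1,\infty)$, where we again write $\delta$ for the imaginary part.

\begin{lemma}\label{LEM:Density}
If all $\ell_n$ are small enough, the hyperbolic density of $P_j$ is at least $1/(2\delta)$ on each of these cusps.
\end{lemma}

\begin{proof}
Define a conformal metric on $P_j$ as follows. Use the metric of $X$ outside these cusps and $|dz|/\delta$ at depth at least $2$. Between depths $1$ and $2$, interpolate the logarithms of the densities with a fixed cutoff function. On $[1,2]$ the function $\ell/\sin(\ell\delta)$ is at least $1/\delta$, and converges to $1/\delta$ in $C^2$ as $\ell\to0$. So this metric has density at least $1/\delta$ in the cusps, and curvature at most $-1/4$ everywhere. By the Ahlfors--Schwarz lemma, the hyperbolic metric is at least half of it.
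\end{proof}

Thus Remark \ref{RMK:Tracks} applies in $P_j$ as well as in $X$. Let $X_j'$ be obtained from $X_j$ by removing the parts of its collars of depth greater than $2r_n$. It is a deformation retract of $P_j$.

The points of $Z$ are the classes of those $\mu\in M(X)$ that vanish on $B$. For such $\mu$, let $\mu_j\in M(P_j)$ be its restriction to $X_j$, extended by $0$. We write $d_T$ for the Teichm\"uller distance.

\begin{proposition}\label{PROP:Pieces}
If $\mu$ and $\nu$ vanish on $B$, then $d(\mu,\nu)=\limsup_jd_T(\mu_j,\nu_j)$.
\end{proposition}

\begin{proof}
In both directions we glue maps into a proper local homeomorphism that is homotopic to the identity. Such a map is a covering that induces an isomorphism of fundamental groups, so it is a homeomorphism.

\emph{From $X$ to the pieces.} Let $u\in\QC(X)$ satisfy $K_{\mu,\nu}(u)\le K$ outside a compact set, and let $j$ be large. By Remark \ref{RMK:Tracks}, the tracks that start in $X_j'$ stay in $X_j\setminus B$. So $u|_{X_j'}$ is an embedding in $P_j$, homotopic to the inclusion, with $K_{\mu_j,\nu_j}(u)\le K$. Extend it over each new cusp by Lemma \ref{LEM:Filling}(a). The result is a homeomorphism $v_j$ of $P_j$, homotopic to the identity, with $K_{\mu_j,\nu_j}(v_j)\le K+o(1)$ as $j\to\infty$. This proves ``$\ge$''.

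\emph{From the pieces to $X$.} Let $K>\limsup_je^{2d_T(\mu_j,\nu_j)}$. By Remark \ref{RMK:Negligible} we may set $\mu=\nu=0$ on any finite set of pieces. So we may assume that every $P_j$ has a homeomorphism $u_j$, homotopic to the identity, with $K_{\mu_j,\nu_j}(u_j)\le K$. The $u_j$ are uniformly quasiconformal. Hence the tracks of their geodesic homotopies have length at most some $\Lambda$, depending only on $K$ and on bounds for $\|\mu\|$ and $\|\nu\|$.

Choose $n_0$, in terms of these constants only, so that Remark \ref{RMK:Tracks} and Lemma \ref{LEM:Filling} apply for $n\ge n_0$. On the finitely many pieces that border some $\gamma_n$ with $n<n_0$, set $\mu=\nu=0$ and take $u_j=\mathrm{id}$. This does not increase the constants.

For all $j$, the tracks that start in $X_j'$ now stay in $X_j\setminus B$. Moreover $u_j(z)-z=O(r_n)$ on $\{r_n<\delta<2r_n\}$, where the lift is taken along the homotopy. Define $v:X\to X$ to be $u_j$ on the part of $X_j$ outside the sets $\{\delta>r_n\}$. On $\{\delta>r_n\}\subset N_n$, use the identity if $n<n_0$, and the map of Lemma \ref{LEM:Filling}(b) if $n\ge n_0$.

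The homotopies of the $u_j$ extend across each collar, because the lifts agree along both boundary lines and the strip is convex. So $v$ is a quasiconformal homeomorphism homotopic to the identity. As there is no ideal boundary, $v\in\QC(X)$. Since $t_n(\mu)=t_n(\nu)=0$, we have $K_{\mu,\nu}(v)\le(1+\varepsilon_n)K$ on $N_n$, and $K_{\mu,\nu}(v)\le K$ outside the collars. This proves ``$\le$''.
\end{proof}

By Proposition \ref{PROP:Pieces}, the map $[\mu]\mapsto([\mu_j])_j$ embeds $Z$ isometrically in the reduced product. To see that it is onto, represent a bounded sequence by coefficients $\eta_j\in M(P_j)$ with $\sup_j\|\eta_j\|<1$. Let $\mu$ be equal to $\eta_j$ on $X_j\setminus B$ and to $0$ on $B$. Then $\mu_j=\eta_j$ on $X_j'$. Lemma \ref{LEM:Filling}(a), with $u=\mathrm{id}$ and $K=1$, gives $d_T(\mu_j,\eta_j)\to0$.

Finally, if the pieces are pairs of pants, each $P_j$ is a thrice-punctured sphere. Then $Z$ is a point, and $\mathbf t:AT(X)\to\B$ is a biholomorphic isometry. \qed

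\end{document}
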